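\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ball}{\mathcal{B}}
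\newcommand{\de}{\partial}
\DeclareMathOperator{\Div}{div}

\title{A short proof of local existence of strong solutions for the compressible Navier--Stokes system on moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kreml, Ne\v{c}asov\'a and Piasecki on local existence and uniqueness of strong solutions to the compressible Navier--Stokes system in a domain with prescribed motion, under slip or no-slip boundary conditions. We transform the weak formulation to a fixed domain in such a way that no boundary data appear. The proof then reduces to one energy inequality for the momentum equation, standard transport and elliptic estimates, and one inequality for differences. The original statement omits the compatibility conditions and asks too little of the boundary. We correct it, and show that the theorem is false without each of the corrections.
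\end{abstract}

\noindent{\bf Keywords:} compressible Navier--Stokes equations, moving domain, Navier slip condition, strong solution, time-dependent forms.

\medskip
\noindent{\bf MSC:} 35Q30, 76N10

\section{Introduction}

A viscous barotropic gas with density $\vr$ and velocity $\vu$, on which no external force acts, obeys the equations
\begin{align}
&\de_t\vr+\Div(\vr\vu)=0,\label{ce}\\
&\de_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\St(\nabla\vu).\label{me}
\end{align}
Here $p$ is the pressure and
\[
\St(\nabla\vu)=\mu\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\Id\Big)+\eta\Div\vu\,\Id,\qquad\mu>0,\quad\eta\ge0 .
\]
The gas fills a container which is carried by a given vector field $\vV$. Thus we let
\[
\de_t\vX(t,y)=\vV(t,\vX(t,y)),\quad \vX(0,y)=y,\qquad \Omega_t=\vX(t,\Omega_0),\quad\Gamma_t=\de\Omega_t,
\]
and pose the equations in $Q_T=\{(t,x):0<t<T,\ x\in\Omega_t\}$. On $\Gamma_t$, with outer normal $\vn$, we impose either the Navier slip condition with friction coefficient $\kappa\ge0$,
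\begin{equation}\label{slip}
(\vu-\vV)\cdot\vn=0,\qquad[\St(\nabla\vu)\vn+\kappa(\vu-\vV)]_{\rm tan}=0,
\end{equation}
or the no-slip condition
\begin{equation}\label{noslip}
\vu=\vV .
\end{equation}
The initial state is
\begin{equation}\label{ic}
\vr(0)=\vr_0,\qquad\vu(0)=\vu_0\qquad\text{in }\Omega_0 .
\end{equation}

On a fixed domain, strong solutions in Hilbert spaces were constructed by Matsumura and Nishida \cite{MN} and Valli \cite{Va} for the no-slip condition, and by Zaj\c{a}czkowski \cite{Za} for the slip condition. On moving domains, weak solutions were obtained by penalization in \cite{FNS,FKNNS}. Local existence of strong solutions is Theorem 1.1 of Kreml, Ne\v{c}asov\'a and Piasecki \cite{KNP}. The same authors later treated the no-slip problem in another regularity class, using $L^p$--$L^q$ maximal regularity \cite{KNP2}. Bhandari, Djebour and Ne\v{c}asov\'a \cite{BDN} use that framework for a gas slipping along an elastic plate.

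Our aim is a short proof of the existence theorem of \cite{KNP}. There the change of variables makes both parts of \eqref{slip} inhomogeneous, with data that depend on the solution. These data are removed by an extension which is built and estimated by hand. The linear momentum equation then needs a chain of energy estimates and a fixed point argument of its own.

In our proof no boundary data arise. We transport $\vu-\vV$ as a vector field, which keeps it tangent to the boundary. We also transform the weak formulation instead of the equation, so that the condition on the tangential stress remains a natural one. The momentum equation becomes a parabolic problem on one fixed Hilbert space, with a symmetric form which is $C^2$ in time. A single energy inequality solves it. A single inequality for differences gives both convergence and uniqueness, and needs no derivatives of the difference of the densities.

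The ingredients are classical. We keep from \cite{Va,Za,KNP} the plan of solving the two equations in turn, with bounds in a strong norm and convergence in a weak one. Our change of unknown is, up to a Jacobian factor, the Piola transform. It was used for incompressible flow in \cite{IW,MT}, and in \cite{BDN} it preserves impermeability while the tangential condition is still perturbed by boundary data. Energy estimates for symmetric time-dependent forms go back to J.-L.~Lions \cite{Li}, and putting the initial data into the Galerkin basis is an old device. The elliptic estimate is Nirenberg's \cite{Ni}. What we add is the observation that, combined in this way, these tools make the treatment of perturbed boundary conditions unnecessary.

To state the result, we set
\[
\begin{array}{lll}
m=4, & W_t=\{\vph\in H^1(\Omega_t):\vph\cdot\vn=0\text{ on }\Gamma_t\} & \text{in the case \eqref{slip}},\\[2pt]
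m=3, & W_t=H^1_0(\Omega_t) & \text{in the case \eqref{noslip}}.
\end{array}
\]
The value of $\de_t\vu$ at $t=0$ dictated by the equations is
\[
\va=\vr_0^{-1}\big(\Div\St(\nabla\vu_0)-\nabla p(\vr_0)\big)-\vu_0\cdot\nabla\vu_0 .
\]
We call the data \emph{compatible} if, at $t=0$,
\begin{equation}\label{comp}
\vu_0\text{ satisfies the boundary condition}\quad\text{and}\quad
\va-\de_t\vV+\vV\cdot\nabla\vu_0-\vu_0\cdot\nabla\vV\in W_0 .
\end{equation}

\begin{Theorem}\label{main}
Let $\Omega_0\subset\R^3$ be a bounded domain of class $C^m$ and let $p\in C^2(0,\infty)$. Let $\vV\in C^3([0,T_0]\times\R^3)$, with $\nabla_x^m\vV$ continuous. Let $\vu_0\in H^3(\Omega_0)$ and $\vr_0\in H^2(\Omega_0)$, with $0<c_1\le\vr_0\le c_2$.

If the data are compatible, there is $T>0$ such that the problem \eqref{ce}, \eqref{me}, \eqref{ic} with boundary condition \eqref{slip} or \eqref{noslip} has exactly one solution in the class
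\begin{equation}\label{class}
\begin{gathered}
\vu\in L^\infty(0,T;H^2(\Omega_t))\cap L^2(0,T;H^3(\Omega_t)),\\
\de_t\vu\in L^\infty(0,T;H^1(\Omega_t))\cap L^2(0,T;H^2(\Omega_t)),\qquad\de_t^2\vu\in L^2(Q_T),\\
\vr\in L^\infty(0,T;H^2(\Omega_t)),\qquad\de_t\vr\in L^2(0,T;H^1(\Omega_t)).
\end{gathered}
\end{equation}
In addition, $\vu\in L^\infty(0,T;H^3(\Omega_t))$ and $\de_t\vr\in L^\infty(0,T;H^1(\Omega_t))$.

If the data are not compatible, there is no solution in the class \eqref{class} for any $T>0$.
\end{Theorem}

\begin{Remark}
The class \eqref{class} and the Sobolev regularity of the data are those of \cite[Theorem 1.1]{KNP}. That theorem is stated without \eqref{comp}, and for $\Omega_0\in C^2$ and $\vV\in C^3$. In that form it is false, and each of our changes is forced. Condition \eqref{comp} is necessary by the last assertion above. Proposition \ref{sharp} shows that, even for compatible data, $C^m$ cannot be replaced by $C^{m-1}$ for $\Omega_0$, and the fourth space derivative of $\vV$ cannot be dropped in the slip case. In the no-slip case our assumption on $\vV$ is the original one. The weak-strong uniqueness theorem of \cite{KNP} is proved there independently of the existence theorem, and we do not discuss it.
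\end{Remark}

Section \ref{s:prel} rewrites the problem on $\Omega_0$ and sets up the iteration. The two linear equations are solved in Sections \ref{s:ce} and \ref{s:me}, and Theorem \ref{main} is proved in Section \ref{s:proof}. Section \ref{s:conc} contains the counterexamples, which are not needed for the proof.

\section{Preliminaries}\label{s:prel}

\subsection{Function spaces}

The norm of $L^q(0,T;H^k(\Omega_t))$ is the $L^q(0,T)$ norm of $t\mapsto\|\cdot\|_{H^k(\Omega_t)}$. We write $\Omega=\Omega_0$, $W=W_0$ and $L^q(H^k)=L^q(0,T;H^k(\Omega))$. Norms and integrals are taken over $\Omega$ unless we say otherwise. A dot denotes the time derivative of a function on $(0,T)\times\Omega$. For a vector field $\vph$ we put $D\vph=(\vph,\nabla\vph)\in\R^{12}$.

We use the Sobolev embeddings, a linear extension operator $\mathcal E:H^k(\Omega)\to H^k(\R^3)$ for $k\le3$, and the standard inequalities
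\begin{gather}
\|gh\|_{L^2}\le C\|g\|_{H^1}\|h\|_{H^1},\qquad\|gh\|_{H^1}\le C\|g\|_{H^2}\|h\|_{H^1},\label{prod}\\
\|h\|_{H^2}^2\le C\|h\|_{H^1}\|h\|_{H^3},\qquad\|h\|_{L^\infty}^2\le C\|h\|_{H^1}\|h\|_{H^2}.\label{interp}
\end{gather}
We also use Korn's inequality in the following form, valid for all $\vph\in H^1$ on a bounded Lipschitz domain in $\R^3$ \cite{Da}:
\begin{equation}\label{korn}
\|\vph\|_{H^1}^2\le C\Big(\big\|\nabla\vph+\nabla\vph^T-\tfrac23\Div\vph\,\Id\big\|_{L^2}^2+\|\vph\|_{L^2}^2\Big).
\end{equation}

\subsection{Weak formulation on a fixed domain}\label{ss:fixed}

After decreasing $T_0$ and applying a cut-off, we may assume that $\vV$ vanishes for large $|x|$. Then $\vX(t,\cdot)$ is a diffeomorphism of $\R^3$ and $\vX\in C^m([0,T_0]\times\R^3)$. Indeed, the space derivatives are given by the theory of ordinary differential equations, and the others by $\de_t\vX=\vV\circ\vX\in C^3$. Put
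\[
P=\nabla\vX,\quad B=\nabla\vV\quad\text{(slip)},\qquad\qquad P=\Id,\quad B=0,\quad\kappa=0\quad\text{(no-slip)}.
\]
In both cases $P\in C^3$ and $\dot P=(B\circ\vX)P$. To a vector field $\vph$ on $\Omega$ we assign the field $\vph^\sharp$ on $\Omega_t$ defined by
\begin{equation}\label{push}
\vph^\sharp(t,\vX(t,y))=P(t,y)\vph(y).
\end{equation}
This is an isomorphism of $H^k(\Omega)$ onto $H^k(\Omega_t)$ for $k\le3$, uniformly in $t$. It maps $W$ onto $W_t$, because $\nabla\vX$ maps the tangent planes of $\Gamma_0$ onto those of $\Gamma_t$.

Our unknowns are $\sigma$ and $\vw$, where
\[
\sigma=\vr\circ\vX,\qquad\vu=\vV+\vw^\sharp,\qquad\vw(t)\in W .
\]
By the chain rule, $(\vr,\vu)$ is in the class \eqref{class} if and only if $(\sigma,\vw)$ is in the same class on $(0,T)\times\Omega$. For $\vU=\vw^\sharp$, differentiation of \eqref{push} gives $\dot\vw^\sharp=\de_t\vU+\vV\cdot\nabla\vU-B\vU$. Hence
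\[
\de_t\vu+\vu\cdot\nabla\vu=\dot\vw^\sharp+\vN(\vU),\qquad
\vN(\vU)=\de_t\vV+(\vV+\vU)\cdot\nabla\vV+B\vU+\vU\cdot\nabla\vU .
\]
Suppose that \eqref{ce} holds. By Green's formula, \eqref{me} and (in the slip case) the second condition in \eqref{slip} are together equivalent to
\begin{equation}\label{weak}
\int_{\Omega_t}\big(\vr\dot\vw^\sharp+\vr\vN(\vw^\sharp)+\nabla p(\vr)\big)\cdot\vph^\sharp
+\int_{\Omega_t}\St(\nabla\vw^\sharp+\nabla\vV):\nabla\vph^\sharp
+\kappa\int_{\Gamma_t}\vw^\sharp\cdot\vph^\sharp=0
\end{equation}
for all $\vph\in W$.

We now substitute $x=\vX(t,y)$. Only the structure of the result matters. Call a function a \emph{coefficient} if it belongs to $C^2([0,T_0]\times\overline\Omega)$ and does not depend on the unknowns. The Jacobian $J=\det\nabla\vX$ is a coefficient, and $(\nabla\vph^\sharp)\circ\vX=\nabla(P\vph)(\nabla\vX)^{-1}$ is a coefficient times $D\vph$.

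The friction term has the same structure. Let $\nu$ be a nonvanishing $C^3$ extension of the normal to a neighbourhood of $\Gamma_0$, and let $\chi$ be a cut-off supported there and equal to $1$ near $\Gamma_0$. The divergence theorem gives
\[
\int_{\Gamma_t}\vw^\sharp\cdot\vph^\sharp=\int\Div\big(\chi\,|(\operatorname{cof}\nabla\vX)\nu|\,(P\vw\cdot P\vph)\,\nu\big).
\]
This term occurs only when $m=4$, and then $\nabla\vX\in C^3$. So there are coefficients $A$ and $G$, with $A$ a symmetric $12\times12$ matrix, such that
\begin{align*}
\int AD\vw\cdot D\vph&=\int_{\Omega_t}\St(\nabla\vw^\sharp):\nabla\vph^\sharp+\kappa\int_{\Gamma_t}\vw^\sharp\cdot\vph^\sharp+\int\vw\cdot\vph,\\
\int G\cdot D\vph&=\int_{\Omega_t}\St(\nabla\vV):\nabla\vph^\sharp .
\end{align*}
By \eqref{korn} at $t=0$ and the continuity of $A$, we can decrease $T_0$ so that, for some $\alpha>0$,
\begin{equation}\label{coer}
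\int AD\vph\cdot D\vph\ge\alpha\|\vph\|_{H^1}^2\qquad(\vph\in W,\ 0\le t\le T_0).
\end{equation}
Adding $\int\vw\cdot\vph$ to both sides of \eqref{weak}, we arrive at
\begin{equation}\label{fixed}
\int M(\sigma)\dot\vw\cdot\vph+\int(AD\vw+G)\cdot D\vph=\int\vf(\sigma,\vw)\cdot\vph\qquad(\vph\in W),
\end{equation}
where
\[
M(\sigma)=\sigma JP^TP,\qquad\vf(\sigma,\vz)=\vz-JP^T(\nabla\vX)^{-T}\nabla p(\sigma)-\sigma\vb(\vz).
\]
Here $\vb(\vz)=JP^T\vN(\vz^\sharp)\circ\vX$ is a sum of terms $1$, $\vz$ and $\vz\otimes D\vz$, each multiplied by a coefficient.

Finally, at $t=0$ define
\[
\vw_0=\vu_0-\vV,\qquad
\dot\vw_0=\va+\vu_0\cdot\nabla\vu_0-\vN(\vw_0)=\va-\de_t\vV+\vV\cdot\nabla\vw_0-B\vw_0 .
\]
In the slip case $\dot\vw_0$ is the field in \eqref{comp}. In the no-slip case the two differ by $\vw_0\cdot\nabla\vV$, which lies in $W$ when $\vw_0$ does. By Green's formula and the definition of $\va$, compatible data therefore satisfy
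\begin{equation}\label{comp2}
\vw_0,\dot\vw_0\in W,\quad\text{and \eqref{fixed} holds at $t=0$ with }(\sigma,\vw,\dot\vw)=(\vr_0,\vw_0,\dot\vw_0).
\end{equation}
We assume compatibility until Section \ref{ss:nec}.

\subsection{Iterative scheme}

For $R\ge\|\vw_0\|_{H^3}$ and $T\le T_0$ let
\[
\Ball=\big\{\vz:\ \vz(t)\in W,\ \ \vz(0)=\vw_0,\ \ \|\vz\|_{L^\infty(H^3)}\le R,\ \ \|\dot\vz\|_{L^\infty(H^1)}\le R\big\}.
\]
This set contains the constant function $\vw_0$. By weak-$*$ compactness it is complete in the metric of $L^2(H^1)$. Given $\vz\in\Ball$, we first solve
\begin{equation}\label{lince}
\de_t\vr+\Div(\vr\vv)=0\quad\text{in }Q_T,\qquad\vr(0)=\vr_0,\qquad\text{where }\vv=\vV+\vz^\sharp .
\end{equation}
With $\sigma=\vr\circ\vX$, we then find $\vw$ with values in $W$ such that $\vw(0)=\vw_0$ and
\begin{equation}\label{linme}
\int M(\sigma)\dot\vw\cdot\vph+\int(AD\vw+G)\cdot D\vph=\int\vf(\sigma,\vz)\cdot\vph\qquad(\vph\in W).
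\end{equation}
A fixed point of $\vz\mapsto\vw$ solves the original problem.

From now on, $c$ and $C$ are positive constants which depend only on the data. Constants $K$ may also depend on $R$. None of them depends on $T$ or $\vz$. The phrase ``$T$ small'' means that $T$ is below a threshold which depends on $R$ and the data. For example, $\|\vz-\vw_0\|_{L^\infty(H^1)}\le RT$, so \eqref{interp} gives
\begin{equation}\label{zH2}
\|\vz\|_{L^\infty(H^2)}\le\|\vw_0\|_{H^2}+K\sqrt T\le C\qquad\text{for $T$ small.}
\end{equation}

\section{Linear continuity equation}\label{s:ce}

\begin{Proposition}\label{p:ce}
For $T$ small and $\vz\in\Ball$, problem \eqref{lince} has a solution such that
\begin{equation}\label{estce}
\|\sigma\|_{L^\infty(H^2)}\le C,\qquad\|\dot\sigma\|_{L^\infty(H^1)}\le K,\qquad c_1/2\le\sigma\le2c_2 .
\end{equation}
\end{Proposition}

\begin{proof}
Extend $\vv$ to $\R^3$ as $\vV+\mathcal E(P\vz)\circ\vX^{-1}$, so that $\|\vv(t)\|_{H^3(\R^3)}\le K$. We solve the equation in $\R^3$ with initial value $\mathcal E\vr_0$.

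Suppose first that $\vv$ and the initial value are smooth and compactly supported. Apply $\de^\beta$ with $|\beta|\le2$ to the equation, multiply by $\de^\beta\vr$, and integrate the term $\vv\cdot\nabla\de^\beta\vr$ by parts. The highest-order products which remain are $\nabla\vv\,\nabla^2\vr$, $\nabla^2\vv\,\nabla\vr$ and $\vr\,\nabla^3\vv$. They are bounded in $L^2$ by H\"older's inequality with exponents $(\infty,2)$, $(4,4)$ and $(\infty,2)$. Thus
\[
\frac{d}{dt}\|\vr\|_{H^2(\R^3)}^2\le C\|\vv\|_{H^3(\R^3)}\|\vr\|_{H^2(\R^3)}^2 .
\]
Smooth approximation and a weak-$*$ limit give a solution in general, with $\|\vr(t)\|_{H^2(\R^3)}\le Ce^{KT}$. Restricting it to $Q_T$, we get the first bound for $T$ small. The second follows from \eqref{prod} and
\begin{equation}\label{sdot}
\dot\sigma=-(\vz^\sharp\cdot\nabla\vr+\vr\Div\vv)\circ\vX .
\end{equation}
Now \eqref{interp} gives $\|\sigma(t)-\vr_0\|_{L^\infty}\le K\sqrt T$, and the third bound follows.
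\end{proof}

\section{Linear momentum equation}\label{s:me}

\begin{Proposition}\label{p:me}
There is a constant $C_*$, independent of $R$, with the following property. For $T$ small, $\vz\in\Ball$ and $\sigma$ as in Proposition \ref{p:ce}, problem \eqref{linme} has a solution such that
\begin{equation}\label{estme}
\|\vw\|_{L^\infty(H^3)}+\|\dot\vw\|_{L^\infty(H^1)}+\|\dot\vw\|_{L^2(H^2)}+\|\ddot\vw\|_{L^2(L^2)}\le C_* .
\end{equation}
\end{Proposition}

\subsection{Elliptic regularity}

The regularity in space comes from the classical estimate for coercive systems \cite{Ni}. We recall its proof, to show that our assumptions on $\Omega$ and $A$ suffice.

\begin{Lemma}\label{l:ell}
Fix $t\in[0,T_0]$ and $k\in\{0,1\}$. Let $\vg\in H^k$ and $F\in H^{k+1}$, and let $\vw\in W$ satisfy
\[
\int(AD\vw+F)\cdot D\vph=\int\vg\cdot\vph\qquad(\vph\in W).
\]
Then $\|\vw\|_{H^{k+2}}\le C(\|\vg\|_{H^k}+\|F\|_{H^{k+1}})$.
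\end{Lemma}

\begin{proof}
Taking $\vph=\vw$ bounds $\|\vw\|_{H^1}$. We treat $k=0$ before $k=1$, so $\|\vw\|_{H^{k+1}}$ is already bounded as required. For a cut-off $\zeta$, the field $\zeta\vw$ satisfies an identity of the same form. Its data are bounded in $H^k\times H^{k+1}$ by $C(\|\vg\|_{H^k}+\|F\|_{H^{k+1}}+\|\vw\|_{H^{k+1}})$. We may therefore assume that $\vw$ is supported in a small ball. Let the ball be centred on $\Gamma_0$; the interior case is simpler.

Flatten $\Gamma_0$ by a $C^m$ chart, and transform vector fields as in \eqref{push}, with the chart in place of $\vX$. As in Section \ref{ss:fixed}, the identity keeps its form, with a $C^2$ matrix $A$ and a coercive form. The constraint defining $W$ becomes $\varphi_3=0$ (slip) or $\vph=0$ (no-slip) on $\{y_3=0\}$. Both constraints are invariant under translations in $y_1$ and $y_2$.

Let $\delta_h$ be a difference quotient in $y_i$, where $i=1,2$. Testing with $\delta_{-h}\delta_h\vw$ gives
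\[
\|\delta_h\vw\|_{H^1}\le C(\|\vg\|_{L^2}+\|F\|_{H^1}+\|\vw\|_{H^1}),
\]
so $\de_i\vw\in H^1$. Coercivity on compactly supported fields implies the Legendre--Hadamard condition. In particular, the block of $A$ which pairs $\de_3\vw$ with $\de_3\vph$ is uniformly positive definite. The differential equation can thus be solved for $\de_3^2\vw$, and the case $k=0$ follows.

For $k=1$, the field $\de_i\vw$ satisfies the same identity and constraint, with data $\de_i\vg\in L^2$ and $\de_iF+(\de_iA)D\vw\in H^1$. The case $k=0$ bounds it in $H^2$. The equation then bounds $\de_3^2\vw$ in $H^1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:me}}

Write $M=M(\sigma)$ and $\vf=\vf(\sigma,\vz)$. By \eqref{prod} and \eqref{zH2}, we have $\|\vb(\vz)\|_{H^1}\le C$ and $\|\de_t\vb(\vz)\|_{L^2}\le K$. For any first derivative $\de$ in space or time,
\[
\de\nabla p(\sigma)=p''(\sigma)\,\de\sigma\,\nabla\sigma+p'(\sigma)\,\de\nabla\sigma .
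\]
Hence \eqref{estce} and \eqref{prod} yield
\begin{equation}\label{Mf}
M\ge c\,\Id,\qquad\|M\|_{L^\infty(H^2)}+\|\vf\|_{L^\infty(H^1)}\le C,\qquad
\|\dot M\|_{L^\infty(H^1)}+\|\dot\vf\|_{L^\infty(L^2)}\le K .
\end{equation}

Choose increasing finite-dimensional subspaces $W^N\subset W$ which contain $\vw_0$ and $\dot\vw_0$ and have dense union. With $W^N$ in place of $W$, problem \eqref{linme} is a linear system of ordinary differential equations. Its coefficients are Lipschitz in time and its mass matrix is positive definite. So it has a solution $\vw\in W^{2,\infty}(0,T;W^N)$ with $\vw(0)=\vw_0$. By \eqref{comp2}, $\dot\vw(0)=\dot\vw_0$ for every $N$. Differentiating in time, we get
\begin{equation}\label{diffme}
\int M\ddot\vw\cdot\vph+\int(AD\dot\vw+\dot AD\vw+\dot G)\cdot D\vph=\int(\dot\vf-\dot M\dot\vw)\cdot\vph .
\end{equation}
Take $\vph=\ddot\vw$ and set
\[
e=\int\Big(\frac12AD\dot\vw+\dot AD\vw+\dot G\Big)\cdot D\dot\vw .
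\]
Since $A$ is symmetric, every term containing $D\ddot\vw$ is part of $\dot e$, and we obtain
\begin{equation}\label{energy}
\dot e+\int M\ddot\vw\cdot\ddot\vw=\int(\dot\vf-\dot M\dot\vw)\cdot\ddot\vw+\int\Big(\frac32\dot AD\dot\vw+\ddot AD\vw+\ddot G\Big)\cdot D\dot\vw .
\end{equation}
By \eqref{coer}, there is $C_0$, depending only on the data, such that
\[
E:=e+C_0(1+\|\vw\|_{H^1}^2)\quad\text{is comparable to}\quad1+\|\vw\|_{H^1}^2+\|\dot\vw\|_{H^1}^2 .
\]
The last integral in \eqref{energy} and $\frac{d}{dt}\|\vw\|_{H^1}^2$ are at most $CE$. By \eqref{Mf} and \eqref{prod}, $\|\dot\vf-\dot M\dot\vw\|_{L^2}^2\le KE$. Young's inequality therefore gives
\[
\dot E+c\|\ddot\vw\|_{L^2}^2\le KE,\qquad E(0)\le C .
\]
For $T$ small it follows that
\begin{equation}\label{time}
\|\vw\|_{L^\infty(H^1)}+\|\dot\vw\|_{L^\infty(H^1)}+\|\ddot\vw\|_{L^2(L^2)}\le C .
\end{equation}
A weak limit as $N\to\infty$ satisfies $\vw(0)=\vw_0$ and \eqref{time}, and it satisfies \eqref{linme} and \eqref{diffme} for all $\vph\in W$.

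It remains to apply Lemma \ref{l:ell} twice. In \eqref{linme} take $k=1$, $F=G$ and $\vg=\vf-M\dot\vw$. Since $\|\vg\|_{L^\infty(H^1)}\le C$, we get $\|\vw\|_{L^\infty(H^3)}\le C$. In \eqref{diffme} take $k=0$, $F=\dot AD\vw+\dot G$ and $\vg=\dot\vf-\dot M\dot\vw-M\ddot\vw$. Then $\|F\|_{L^\infty(H^1)}\le C$ and $\|\vg\|_{L^2(L^2)}\le K\sqrt T+C$, so $\|\dot\vw\|_{L^2(H^2)}\le C$ for $T$ small. \qed

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Boundedness of the approximations}

Fix $R=\max\{C_*,\|\vw_0\|_{H^3}\}$ and then take $T$ small. By Propositions \ref{p:ce} and \ref{p:me}, the scheme takes each $\vz\in\Ball$ to some $\vw\in\Ball$.

\subsection{Convergence and uniqueness}

For quantities indexed by $i=1,2$ we write $\delta h=h_1-h_2$.

\begin{Lemma}\label{l:diff}
For $i=1,2$, let $\vz_i\in L^\infty(H^2)\cap L^2(H^3)$ take values in $W$. Let $(\vr_i,\vw_i)$ solve \eqref{lince} and \eqref{linme} with $\vz=\vz_i$. Assume that $\sigma_i\in L^\infty(H^2)$, $\inf\sigma_i>0$ and $\dot\vw_i\in L^\infty(H^1)$. Then
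\[
Y=\int M(\sigma_1)\,\delta\vw\cdot\delta\vw+\int_{\Omega_t}|\delta\vr|^2
\]
satisfies
\begin{equation}\label{diff}
\dot Y+\alpha\|\delta\vw\|_{H^1}^2\le\frac\alpha4\|\delta\vz\|_{H^1}^2+L(1+\|\vz_1\|_{H^3})Y .
\end{equation}
The constant $L$ depends only on the data, on lower bounds for $\sigma_i$, and on upper bounds for $\|\sigma_i\|_{L^\infty(H^2)}$, $\|\vz_i\|_{L^\infty(H^2)}$ and $\|\dot\vw_i\|_{L^\infty(H^1)}$.
\end{Lemma}

\begin{proof}
We let $L$ change from line to line. We have $\de_t\delta\vr+\Div(\delta\vr\,\vv_1)=-\Div(\vr_2\,\delta\vz^\sharp)$, and $\vv_1\cdot\vn=\vV\cdot\vn$ on $\Gamma_t$. The transport theorem and \eqref{prod} give
\[
\frac{d}{dt}\int_{\Omega_t}|\delta\vr|^2=-\int_{\Omega_t}\Big(|\delta\vr|^2\Div\vv_1+2\,\delta\vr\Div(\vr_2\,\delta\vz^\sharp)\Big)
\le C(1+\|\vz_1\|_{H^3})Y+L\sqrt Y\|\delta\vz\|_{H^1}.
\]
Next, subtract the two equations \eqref{linme} and test with $\delta\vw$. Using \eqref{coer}, we get
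\[
\frac12\frac{d}{dt}\int M_1\,\delta\vw\cdot\delta\vw+\alpha\|\delta\vw\|_{H^1}^2
\le\int\Big(\frac12\dot M_1\,\delta\vw-\delta M\,\dot\vw_2+\delta\vf\Big)\cdot\delta\vw .
\]
Since $\delta\vw^\sharp\cdot\vn=0$ on $\Gamma_t$, the pressure can be integrated by parts, and
\[
\int\delta\vf\cdot\delta\vw=\int_{\Omega_t}\big(p(\vr_1)-p(\vr_2)\big)\Div\delta\vw^\sharp
+\int\big(\delta\vz-\sigma_1\,\delta\vb-\delta\sigma\,\vb(\vz_2)\big)\cdot\delta\vw .
\]
By \eqref{sdot} and \eqref{prod}, the functions $\dot M_1$, $\dot\vw_2$ and $\vb(\vz_2)$ are bounded by $L$ in $H^1$, and $\|\delta\vb\|_{L^2}\le L\|\delta\vz\|_{H^1}$. Also $|\delta M|\le C|\delta\sigma|$, and $p$ is Lipschitz on the range of the densities. By \eqref{prod}, every term on the right is thus at most $L\sqrt Y(\|\delta\vw\|_{H^1}+\|\delta\vz\|_{H^1})$. Adding the two estimates and using Young's inequality gives \eqref{diff}.
\end{proof}

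Let $\vz_1,\vz_2\in\Ball$. Then $L\le K$ and $Y(0)=0$, so Gronwall's lemma yields
\[
\|\delta\vw\|_{L^2(H^1)}^2\le\tfrac14e^{KT}\|\delta\vz\|_{L^2(H^1)}^2 .
\]
Thus $\vz\mapsto\vw$ is single-valued and, for $T$ small, a contraction of $\Ball$. Its fixed point satisfies \eqref{estce} and \eqref{estme}. By Section \ref{ss:fixed}, the pair $\vr$, $\vu=\vV+\vw^\sharp$ solves the problem and has all the stated regularity.

Now take two solutions in the class \eqref{class}. Their densities are bounded away from zero, since along the trajectories of $\vu$ the quantity $\log\vr$ changes at the rate $-\Div\vu\in L^2(0,T;L^\infty(\Omega_t))$. So Lemma \ref{l:diff} applies with $\vz_i=\vw_i$. It gives $\dot Y\le L(1+\|\vw_1\|_{H^3})Y$, and hence $Y=0$. This proves uniqueness.

\subsection{Necessity of the compatibility conditions}\label{ss:nec}

For any solution in the class \eqref{class} we have $\vw\in C([0,T];H^2)$, $\dot\vw\in C([0,T];L^2)$ and $\sigma\in C([0,T];H^1\cap L^\infty)$. Therefore the boundary condition and the momentum equation hold at $t=0$, and the latter gives $\dot\vw(0)=\dot\vw_0$. Since $\dot\vw$ is bounded in $W$, it is weakly continuous with values in $W$. So $\dot\vw_0\in W$, and \eqref{comp} holds. This completes the proof of Theorem \ref{main}. \qed

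\section{Concluding remarks}\label{s:conc}

We close by showing that the smoothness which we added to the hypotheses of \cite{KNP} is required by the class \eqref{class} itself.

\begin{Proposition}\label{sharp}
Let $p(\vr)=\vr^2$. In each of the following cases there are compatible data, with $\vu_0=0$ and $0<\vr_0\in C^2(\overline\Omega_0)$, for which no solution in the class \eqref{class} exists for any $T>0$:
\begin{itemize}
\item[(a)] the no-slip condition, with $\Omega_0\in C^2$ and $\vV\in C^\infty$;
\item[(b)] the slip condition, with $\Omega_0\in C^3$ and $\vV=0$;
\item[(c)] the slip condition, with $\Omega_0\in C^\infty$ and $\vV\in C^3$.
\end{itemize}
\end{Proposition}

\begin{proof}
We use two facts. First, $C^k\not\subset H^{k+1/2}_{\rm loc}$, so by Baire's theorem there are $C^k$ functions which belong to $H^{k+1/2}$ on no open set. Second, in two dimensions and for $s>1$, a quotient of $H^s$ functions is in $H^s$ near any point where the denominator is not zero. In each case we suppose that a solution exists and put $\vU=\vu-\vV$. For almost every $t$ we have $\vU\in H^3(\Omega_t)\subset C^1(\overline\Omega_t)$.

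(a) In polar coordinates let $\Omega_0=\{r<h(\omega)\}$, where $h\in C^2(S^2)$ is positive and nowhere in $H^{5/2}$. Take $\vV=t^2\ve_1$ and $\vr_0=1$. These data are compatible, and $\Omega_t$ is a translate of $\Omega_0$. Differentiate the boundary condition $\vU=0$ in polar coordinates moving with the domain. This gives $\de_rU_i\,\nabla h=-\nabla_\omega U_i$ on the boundary. The traces of $\de_rU_i$ and $\nabla_\omega U_i$ are in $H^{3/2}$, while $\nabla h$ is nowhere in $H^{3/2}$. Hence $\de_r\vU=0$, and so $\nabla\vu=0$, on $\Gamma_t$. By \eqref{sdot}, $\vr=1$ on $\Gamma_t$. Mass and volume are conserved, so the energy identity gives
\[
\frac{d}{dt}\int_{\Omega_t}\Big(\frac12\vr|\vu|^2+(\vr-1)^2\Big)\le\int_{\Gamma_t}\big(\St(\nabla\vu)\vn-p(\vr)\vn\big)\cdot\vV=-\int_{\Gamma_t}\vV\cdot\vn=0 .
\]
Thus $\vu=0$, which contradicts $\vu=t^2\ve_1$ on $\Gamma_t$.

(b), (c) Let $g\in C^3(\R)$ be nowhere in $H^{7/2}$. In case (b), let $\Gamma_0$ contain the graph $x_3=g(x_1)$ over the unit disc. In case (c), let $\Gamma_0$ contain the flat unit disc in $\{x_3=0\}$, and take $\vV=t^2g(x_1)\ve_3$. Then $\Gamma_t$ contains the graph $\Sigma_t=\{x_3=\theta(t)g(x_1)\}$ over the unit disc, where $\theta=1$ in (b) and $\theta=t^3/3$ in (c).

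The nearest-point projection $\pi$ onto $\Gamma_0$ is $C^2$ near $\Gamma_0$. Choose a positive $\vr_0\in C^2$ which equals a constant plus $\pi\cdot\ve_1$ near $\Gamma_0$. On $\Gamma_0$ we then have $\va=-2\nabla\vr_0=-2(\ve_1-n_1\vn)$. This field is tangent, and $\vV=\de_t\vV=0$ at $t=0$, so the data are compatible. Moreover, $\va\cdot\ve_1\ne0$ on $\Sigma_0$.

Impermeability reads $U_3=\theta(t)g'(x_1)U_1$ on $\Sigma_t$. The traces of $U_1$ and $U_3$ are in $H^{5/2}$, while $g'$ is nowhere in $H^{5/2}$. Hence $\vu\cdot\ve_1=U_1=0$ on $\Sigma_t$ for almost every $t$. It follows that $\de_t(\vu\circ\vX)\cdot\ve_1$ has zero trace on $\Sigma_0$. As in Section \ref{ss:nec}, this function is weakly continuous in $H^1$ and equals $\va\cdot\ve_1$ at $t=0$. This is a contradiction.
\end{proof}

\end{document}
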